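# Inference with estimated weights: Exact double robustness gives root-*n* intervals across resampling frameworks, with proportionally many covariates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balancing weights are estimated from the data, and the usual arguments for treating them as known require few covariates. We construct explicit weights for which estimation can be accounted for exactly. The weights use no outcomes and balance the covariates exactly. When the inverse propensity score is linear in the covariates, the weighted estimate *equals* a leave-one-out augmented estimator built from the true propensity scores. It is then unbiased over assignments for arbitrary fixed outcomes. When instead the outcome mean is linear, it is unbiased over outcomes for fixed assignments. The only exception is an observable ill-conditioning event, which is exponentially rare for standard random designs. A jackknife variance estimator is conservative in expectation in both frameworks. We prove asymptotic normality and root-$n$ confidence intervals when the number of covariates $p$ is proportional to the sample size $n$, without sparsity or knowledge of the covariate distribution, and we extend these results to the superpopulation. When leverages vanish, the standard error takes the familiar residualized form.

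## 1 Introduction

A weighted comparison can be justified by a model for treatment or by a model for outcomes. Hartman, Hazlett and Sadeghpour (2025) argue that one residualized standard error serves whether assignments, outcomes, or whole units are resampled, with a correction in the last case. In their design-based framework the weights change with every reassignment, and they handle this by an asymptotic argument with a fixed set of covariates.

That argument weakens as investigators balance more covariates. Even with a correct propensity model, the usual estimate can have a design bias of order $p/n$, which dominates the standard error once $p\gg\sqrt n$. Can the effect of estimating the weights be removed exactly? Can one procedure remain valid in each framework when $p$ is a fixed fraction of $n$?

We answer yes to both questions for the two models that underlie linear balancing: a linear inverse propensity score and a linear outcome mean. The estimator imputes each unit's outcome in each arm from a fit computed *as if that unit belonged to the arm*. The fit is symmetric and gives no weight to a unit's own outcome. These properties make the inverse probability augmentation term vanish for every propensity score in the model at once, including the unknown true one (Theorem 1).

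Theorems 2–4 turn this identity into finite-sample bias and variance bounds and into valid root-$n$ intervals in both fixed-sample frameworks. Theorem 5 covers the superpopulation. To our knowledge, these are the first design-based root-$n$ intervals that allow unknown propensity scores, arbitrary fixed outcomes, and $p$ proportional to $n$.

## 2 Background

### 2.1 Notation and assumptions

Unit $i\le n$ has treatment $Z_i\in\{0,1\}$, potential outcomes $Y_i(0),Y_i(1)$, observed outcome $Y_i=Y_i(Z_i)$, and features $\phi_i\in\mathbb R^p$ that include a constant. Write
$$S_t=\{i:Z_i=t\},\qquad \mathcal V=\{(\phi_i^\top\beta)_{i\le n}:\beta\in\mathbb R^p\},\qquad d(v)=\min_{w\in\mathcal V}\|v-w\|.$$
Norms are Euclidean or operator norms unless marked. The entrywise product is $\circ$, the indicator vector of a set $S$ is $\mathbf 1_S$, and $\mathbf 1_k=\mathbf 1_{\{k\}}$. The positive constants $c,C$ depend only on the constants in the assumptions.

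Fix $(c_1,c_0)\ne(0,0)$ and put $\tau_i=c_1Y_i(1)+c_0Y_i(0)$. The choice $(1,-1)$ gives treatment effects, and $(0,1)$ gives control outcomes. Sums over $t$ and conditions on arms refer only to arms with $c_t\neq0$.

### 2.2 Weighting methods

**Weighting for balance.** Least squares imputation is a weighting estimator with exact balance. For fixed $p$ it is consistent if either the outcome mean or the inverse propensity score is linear (Robins et al., 2007; Kline, 2011). We use the same two models.

**Known propensity scores.** Leave-one-out augmentation is exactly unbiased when the design is known (Wu and Gagnon-Bartsch, 2018; Abadie et al., 2025). Lu, Yang and Wang (2025) allow proportionally many covariates in completely randomized experiments.

**Estimated propensity scores.** For i.i.d. samples, Su et al. (2023) correct logistic weighting up to roughly $p=n^{2/3}$. Higher-order corrections with estimated Gram matrices reach $p=n$ divided by logarithmic factors (Liu et al., 2017; Newey and Robins, 2018); see Chernozhukov and Shi (2026) for recent developments. The proportional-dimension results of Celentano and Wainwright (2023), Chen, Liu and Mukherjee (2024), and Jiang et al. (2025) average over Gaussian or similarly structured covariates. Heng, Shen and Guo (2026) work in the design-based framework and propagate the uncertainty in estimated scores into the confidence set.

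**Borrowed tools.** The linear system (1) below goes back to Hartley, Rao and Kiefer (1969). It is used for variance estimation by Cattaneo, Jansson and Newey (2018), and to build zero-diagonal matrices by Chao, Swanson and Woutersen (2023). Obtaining unbiasedness by adding a point to the sample resembles the method of Baldin and Reiß (2016). Our normal approximation adapts ideas of Chatterjee (2009) and Nourdin, Peccati and Reinert (2010).

## 3 Resampling frameworks: What is held fixed?

### 3.1 Design-based

The features and the vectors $y_t=(Y_i(t))_i$ are fixed. The $Z_i$ are independent, with unknown probabilities $e_i\in[\eta,1-\eta]$. The inverse propensity vectors are $a_1=(1/e_i)_i$ and $a_0=(1/(1-e_i))_i$. The working model is $a_t\in\mathcal V$, and the estimand is $\tau_{DB}=n^{-1}\sum_i\tau_i$.

The average effect among the units actually treated is $\{\sum_iY_i-\sum_iY_i(0)\}/|S_1|$. An interval for the control mean therefore gives an interval for this effect with the same coverage. That case needs only $a_0\in\mathcal V$, which says that the odds of treatment are linear.

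### 3.2 Model-based

The features and assignments are fixed. The working model is $Y_i(t)=\mu_{ti}+\nu_{ti}$ with $\mu_t\in\mathcal V$. The errors are independent across units, with mean zero, variances at least $c$, and fourth moments at most $C$. The estimand is $\tau_{MB}=n^{-1}\sum_{i,t}c_t\mu_{ti}$.

### 3.3 Superpopulation

Units are i.i.d. from a law that may change with $n$. Treatment is ignorable given $\phi_i$, the propensity score lies in $[\eta,1-\eta]$, and $\mathbb EY_i(t)^4\le C$. The estimand is $\tau_{SP}=\mathbb E\tau_i$.

## 4 Quantifying sampling uncertainty

### 4.1 Overview of proposal

For a set of units $S$, let $M(S)$ be the orthogonal projection of $\mathbb R^n$ onto the vectors that are supported on $S$ and orthogonal to $\mathcal V$. Thus $M(S)y$ is the vector of least squares residuals within $S$, padded with zeros. Put $A(S)=M(S)\circ M(S)$, and let $\lambda(S)$, supported on $S$, solve
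$$A(S)\lambda(S)=\mathbf 1_S.\tag{1}$$
Fix a constant $L\ge 9/2$. Call a nonempty $S$ **regular** if the $S\times S$ block of $A(S)$ has smallest eigenvalue at least $1/L$ and $\|\lambda(S)\|_\infty\le L$. Define
$$Q(S)=\begin{cases}M(S)\operatorname{diag}(\lambda(S))M(S),&S\text{ regular},\\ \operatorname{diag}(\mathbf 1_S),&\text{otherwise.}\end{cases}$$
In both cases $\|Q(S)\|\le L$ and $Q(S)_{jj}=1$ for $j\in S$.

Given outcomes $y$ observed on $S$, impute every unit and add the imputations:
$$\hat m_j=-\sum_{l\in S\setminus j}Q(S\cup j)_{jl}\,y_l,\qquad T(S)=\sum_{j=1}^n\hat m_j=\sum_{l\in S}W_l\,y_l.\tag{2}$$
The last equality defines the weights $W_l$, which depend only on the features and $S$. The imputation $\hat m_j$ is the same whether or not $j\in S$.

Let $T_t$ denote this rule applied to the outcomes of arm $t$. The estimator and its jackknife variance estimator are
$$\hat\tau=\frac1n\sum_tc_tT_t(S_t),\qquad \hat V=\frac1{n^2}\sum_tc_t^2\sum_{k\in S_t}\Delta_{tk}^2,\qquad \Delta_{tk}=T_t(S_t\cup k)-T_t(S_t\setminus k).$$
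The proposed interval is
$$\hat\tau\pm z_{1-\alpha/2}\hat V^{1/2}.\tag{3}$$

**Theorem 1 (Exact double robustness).** *For every $S$ and all $y,a\in\mathbb R^n$,*
$$T(S)=\sum_{j=1}^n\Big\{\hat m_j+\mathbb 1\{j\in S\}\,a_j\,(y_j-\hat m_j)\Big\}-a^\top Q(S)y.\tag{4}$$

1. *If $S$ is regular, then $|a^\top Q(S)y|\le L\,d(a)\,d(y)$. In particular, the last term of (4) is zero whenever $a\in\mathcal V$.*
2. *If $S\cup j$ is regular for every $j$, then $\sum_{l\in S}W_l\phi_l=\sum_{j=1}^n\phi_j$.*

*Proof.* The unit diagonal gives $y_j-\hat m_j=(Q(S\cup j)y)_j$. For $j\in S$ this is $(Q(S)y)_j$, which proves (4). For regular $S$, the matrix $Q(S)$ annihilates $\mathcal V$ on both sides, which proves part 1. Under the condition of part 2, $\hat m_j=y_j$ for all $j$ whenever $y\in\mathcal V$. Apply this to each feature. ∎

When $a$ is the true inverse propensity vector, the sum in (4) is a leave-one-out augmented estimator that uses the true design. The investigator computes it without ever estimating $a$.

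Ordinary linear balancing does not have this property. Suppose $a\in\mathcal V$, and let $\varepsilon_j$ and $h_j$ be the within-arm residuals and leverages. Setting aside rank-deficient assignments, its design bias for an arm mean is
$$-\frac1n\,\mathbb E\sum_{j\in S}(a_j-1)\frac{h_j\varepsilon_j}{1-h_j}.$$
The leverages sum to $p$, which is the source of the order $p/n$ mentioned above.

### 4.2 Design-based uncertainty

Let $q=\max_t\Pr(S_t\text{ is not regular})$. Section 4.4 bounds $q$.

**Theorem 2 (Finite samples).** *In the design-based framework,*
$$|\mathbb E\hat\tau-\tau_{DB}|\le\frac1n\sum_t|c_t|\big\{L\,d(a_t)d(y_t)+q\|a_t\|\|y_t\|\big\},\qquad \operatorname{Var}\hat\tau\le\mathbb E\hat V.$$
*If $q\le n^{-6}$, then also*
$$\mathbb E\hat V\le \frac{C}{n^2}\sum_t\big\{\|y_t\|^2+d(a_t)^2d(y_t)^2\big\}.$$

The dimension enters these bounds only through regularity. With a correct propensity model and bounded outcomes, the bias is $O(q)$ and the variance is $O(1/n)$.

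**Theorem 3 (Design-based inference).** *Consider a sequence of fixed samples with $q\le n^{-6}$, and suppose that:*

1. *$\|y_t\|^2=O(n)$ and $d(a_t)\,d(y_t)=o(\sqrt n)$;*
2. *$\|M(S_t)y_t\|_\infty+\|Q(S_t)y_t\|_\infty=o_P(\sqrt n)$;*
3. *$\liminf n\operatorname{Var}\hat\tau>0$.*

*Then*
$$\frac{\hat\tau-\tau_{DB}}{(\operatorname{Var}\hat\tau)^{1/2}}\Rightarrow N(0,1),\qquad \frac{\hat V}{\mathbb E\hat V}\to_P1.$$
*Interval (3) has asymptotic coverage at least $1-\alpha$ and length $O_P(n^{-1/2})$.*

The product condition holds for any outcomes when $a_t\in\mathcal V$. Condition 2 says that no single observed residual is as large as $\sqrt n$. No distribution is assumed for the features or outcomes, and leverages need not vanish.

### 4.3 Model-based uncertainty

Each $\Delta_{tk}$ with $k\in S_t$ is linear in the observed outcomes. Write $\Delta_{tk}=\sum_lK_{kl}Y_l$. The matrix $K$ depends only on features and assignments, and $K_{kk}=W_k$.

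**Theorem 4 (Model-based inference).** *In the model-based framework, suppose every set that differs from $S_t$ in at most two units is regular. Then*
$$\mathbb E\hat\tau=\tau_{MB},\qquad \operatorname{Var}\hat\tau\le\mathbb E\hat V\le C\|K\|_F^2/n^2.$$
*If also $\max_i|W_i|\cdot\|K\|_F=o(n)$, then $(\hat\tau-\tau_{MB})/(\operatorname{Var}\hat\tau)^{1/2}\Rightarrow N(0,1)$, and interval (3) has asymptotic coverage at least $1-\alpha$.*

### 4.4 When do the conditions hold?

We consider three kinds of features.

* **(F)** The features are arbitrary and fixed, with all full-sample leverages at most $\eta/(56\log n)$.
* **(B)** The features are i.i.d. After an invertible linear transformation, $\mathbb E\phi\phi^\top=I$, $\|\phi\|^2\le\kappa p$, and $\mathbb E(v^\top\phi)^4\le\kappa$ for unit vectors $v$. Also $p\le c_*n$, for a constant $c_*=c_*(\eta,\kappa)>0$.
* **(G)** The features consist of a constant and i.i.d. nonsingular Gaussian vectors, with $\limsup p/n<\eta$. The constant $L$ is large enough in terms of $\eta$ and this limit.

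The investigator does not need to know the transformation in (B) or the covariance in (G).

**Proposition 1.** *Under (F), $q\le n^{-6}$. Under (B) or (G), for large $n$ and with probability at least $1-e^{-cn}$ over the features, $q\le e^{-cn}$ simultaneously for all $(e_i)\in[\eta,1-\eta]^n$.*

The range in (G) cannot be enlarged. If $e_i\equiv\eta$ and $\lim p/n>\eta$, then with probability tending to one no weights on the treated units achieve exact balance.

**Proposition 2.** *Under superpopulation sampling with (B) or (G), whether or not either working model holds:*

1. *the residuals in condition 2 of Theorem 3 are uniformly $O_P(n^{1/4})$;*
2. *$\|K\|_F^2=O_P(n)$ and $\max_i|W_i|=o_P(\sqrt n)$.*

Thus the conditions on regularity, residuals and weights hold for typical samples with $p$ proportional to $n$.

### 4.5 Extension to the superpopulation

Let $\hat\beta_t$ be the least squares coefficients in arm $t$, and put
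$$g_k=\sum_tc_t\phi_k^\top\hat\beta_t,\qquad \psi_k=\sum_tc_t\big(\hat m_{tk}+\mathbb 1\{k\in S_t\}\Delta_{tk}\big).$$
Define
$$\hat V_{SP}=\max\Big\{\hat V+\frac1{n^2}\sum_k(g_k-\bar g)^2,\ \ \frac1{n^2}\sum_k(\psi_k-\hat\tau)^2\Big\}.$$
The first entry adds a heterogeneity correction of the kind used by Hartman et al. (2025), and covers a correct outcome model. The second covers a correct propensity model.

**Theorem 5 (Superpopulation inference).** *Assume superpopulation sampling with (B) or (G), and suppose $n\hat V_{SP}\ge c$ with probability tending to one. Suppose that either the inverse propensity scores are linear in $\phi$, or the model of Section 3.2 holds given features and assignments. Then $\hat V_{SP}=O_P(1/n)$ and*
$$\liminf\Pr\Big(|\hat\tau-\tau_{SP}|\le\sqrt{2\log(1/\alpha)}\;\hat V_{SP}^{1/2}\Big)\ge1-\alpha.$$
*The usual critical value $z_{1-\alpha/2}$ suffices if $n$ times the variance of $\hat\tau$ in the corresponding fixed-sample framework converges in probability to a constant.*

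At the 95% level the two critical values are 2.45 and 1.96.

### 4.6 Relation to residualization and efficiency

**Proposition 3.** *In the design-based framework, suppose $q\le n^{-6}$, condition 1 of Theorem 3 holds, and the largest within-arm leverage tends to zero in probability. With $\varepsilon_t=M(S_t)y_t$,*
$$\hat V=\sum_tc_t^2\sum_{i\in S_t}(a_{ti}/n)^2\varepsilon_{ti}^2+o_P(1/n).$$
*Under superpopulation sampling with (B) or (G), if both working models hold and $p/n\to0$, then the estimator of the average treatment effect attains the efficiency bound of Hahn (1998).*

The display is the residualized variance formula, evaluated with the true weights and ordinary least squares residuals.

## 5 Discussion

Under the linear propensity model, suitably chosen estimated weights give exactly the estimate that an investigator who knew the design could have reported. The same weights balance exactly. This is why a single interval serves both fixed-sample frameworks, even when the number of covariates is comparable to the number of units.

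The results have limits. The exact identity concerns linear inverse propensity scores. Other models, including the logistic model, are covered only through the product bound $L\,d(a)d(y)$. Regularity fails when the features define many very small strata, and weights may be negative. In proportional dimension the intervals have root-$n$ length but can be conservative by a constant factor, and we have not proved the variance convergence that would always justify 1.96 in Theorem 5. Finally, direct computation requires $O(n)$ linear systems for the estimate and $O(n^2)$ for the jackknife, and we have not studied numerical performance.

## References

Abadie, A., Ghadiri, M., Jadbabaie, A., and JafariNodeh, M. (2025). Unbiased regression-adjusted estimation of average treatment effects in randomized controlled trials. arXiv:2511.03236.

Baldin, N., and Reiß, M. (2016). Unbiased estimation of the volume of a convex body. *Stochastic Processes and their Applications*, 126.

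Cattaneo, M., Jansson, M., and Newey, W. (2018). Inference in linear regression models with many covariates and heteroscedasticity. *JASA*, 113.

Celentano, M., and Wainwright, M. (2023). Challenges of the inconsistency regime: Novel debiasing methods for missing data models. arXiv:2309.01362.

Chao, J., Swanson, N., and Woutersen, T. (2023). Jackknife estimation of a cluster-sample IV regression model with many weak instruments. *Journal of Econometrics*, 235.

Chatterjee, S. (2009). Fluctuations of eigenvalues and second order Poincaré inequalities. *Probability Theory and Related Fields*, 143.

Chen, X., Liu, L., and Mukherjee, R. (2024). Method-of-moments inference for GLMs and doubly robust functionals under proportional asymptotics. arXiv:2408.06103.

Chernozhukov, V., and Shi, C. (2026). Pragmatic deeply debiased ML. arXiv:2611.33069.

Davidson, K., and Szarek, S. (2001). Local operator theory, random matrices and Banach spaces. *Handbook of the Geometry of Banach Spaces*, 1.

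Efron, B., and Stein, C. (1981). The jackknife estimate of variance. *Annals of Statistics*, 9.

Hahn, J. (1998). On the role of the propensity score in efficient semiparametric estimation of average treatment effects. *Econometrica*, 66.

Hartley, H., Rao, J., and Kiefer, G. (1969). Variance estimation with one unit per stratum. *JASA*, 64.

Hartman, E., Hazlett, C., and Sadeghpour, A. (2025). Inference with weights: Residualization produces short, valid intervals for varying estimands and varying resampling processes. arXiv:2507.19607.

Heng, S., Shen, Y., and Guo, Z. (2026). Propensity score propagation: A general framework for design-based inference with unknown propensity scores. arXiv:2601.13150.

Jiang, K., Mukherjee, R., Sen, S., and Sur, P. (2025). A new central limit theorem for the augmented IPW estimator. *Annals of Statistics*, 53.

Kline, P. (2011). Oaxaca-Blinder as a reweighting estimator. *American Economic Review*, 101.

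Liu, L., Mukherjee, R., Newey, W., and Robins, J. (2017). Semiparametric efficient empirical higher order influence function estimators. arXiv:1705.07577.

Lu, X., Yang, F., and Wang, Y. (2025). Debiased regression adjustment in completely randomized experiments with moderately high-dimensional covariates. *Annals of Statistics*, 53.

Meckes, E. (2019). *The Random Matrix Theory of the Classical Compact Groups*. Cambridge University Press.

Newey, W., and Robins, J. (2018). Cross-fitting and fast remainder rates for semiparametric estimation. arXiv:1801.09138.

Nourdin, I., Peccati, G., and Reinert, G. (2010). Stein's method and stochastic analysis of Rademacher functionals. *Electronic Journal of Probability*, 15.

O'Donnell, R. (2014). *Analysis of Boolean Functions*. Cambridge University Press.

Oliveira, R. (2016). The lower tail of random quadratic forms with applications to ordinary least squares. *Probability Theory and Related Fields*, 166.

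Robins, J., Sued, M., Lei-Gomez, Q., and Rotnitzky, A. (2007). Comment: Performance of double-robust estimators when "inverse probability" weights are highly variable. *Statistical Science*, 22.

Su, F., Mou, W., Ding, P., and Wainwright, M. (2023). When is the estimated propensity score better? High-dimensional analysis and bias correction. arXiv:2303.17102.

Tropp, J. (2012). User-friendly tail bounds for sums of random matrices. *Foundations of Computational Mathematics*, 12.

Wu, E., and Gagnon-Bartsch, J. (2018). The LOOP estimator: Adjusting for covariates in randomized experiments. *Evaluation Review*, 42.

---

# Appendix

## A1 Stability under deletion of units

This section is deterministic. Write $\Lambda=\operatorname{diag}(\lambda)$. For a function $f$ of sets and $B\subseteq S$, define
$$\partial_Bf(S)=\sum_{B'\subseteq B}(-1)^{|B\setminus B'|}f(S\setminus B').$$
Iterating the one-variable product rule gives two forms:
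$$\partial_B(fg)(S)=\sum_{B_1\cup B_2=B}\partial_{B_1}f(S)\,\partial_{B_2}g(S)=\sum_{B_1\subseteq B}\partial_{B_1}f(S)\;\partial_{B\setminus B_1}g(S\setminus B_1).\tag{A1}$$
In the first sum, $B_1$ and $B_2$ may overlap. We omit the argument $S$ when it is clear.

**Lemma A1.** *Let $m\le3$, and suppose $S\setminus B$ is regular whenever $|B|\le m$. Then for all $y$,*
$$\sum_{B\subseteq S,\,|B|\le m}\|\partial_BQ\,y\|^2\le C\|y\|^2.$$

*Proof.* Call a matrix-valued $f$ *stable* if it satisfies this inequality in place of $Q$. Sums of stable functions are stable, as are $f\otimes I$ and $I\otimes f$. Products are stable by the first form of (A1).

If $f$ is stable and the inverses $f(S\setminus B)^{-1}$ are bounded, then $f^{-1}$ is stable. Indeed, for $B\neq\emptyset$, expanding $\partial_B(ff^{-1})=0$ gives
$$\partial_Bf^{-1}=-f(S\setminus B)^{-1}\sum_{B_1\cup B_2=B,\ B_2\ne B}\partial_{B_1}f\;\partial_{B_2}f^{-1},$$
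and we use induction on $|B|$.

*Step 1: $M$ is stable.* The function $E(S)=\operatorname{diag}(\mathbf 1_S)$ is stable, since $\partial_kE=-\mathbf 1_k\mathbf 1_k^\top$ and its higher differences vanish. Let the columns of $U$ be an orthonormal basis of $E(S)\mathcal V$, and for $S'\subseteq S$ put $\Gamma(S')=U^\top E(S')U$. Then $M=E-EU\Gamma^{-1}U^\top E$ wherever $\Gamma$ is invertible.

Deleting $k$ from $S'$ multiplies $\det\Gamma$ by $M(S')_{kk}$. For regular $S'$ this factor is at least $L^{-1/2}$, because $A_{kk}=M_{kk}^2$. Since $\Gamma\preceq I$ and $\Gamma(S)=I$, we get $\|\Gamma(S\setminus B)^{-1}\|\le L^{m/2}$. Hence $M$ is stable, and so is $M\otimes M$.

*Step 2: differences of $A$.* For a vector $w$, the vector $Aw$ is the diagonal of $M\operatorname{diag}(w)M$. Deleting a unit changes $M$ by rank one, so $\partial_B\{M\operatorname{diag}(w)M\}$ has rank at most $C$ for $B\ne\emptyset$. The $\ell_1$ norm of a matrix's diagonal is at most its nuclear norm. Stability of $M\otimes M$ therefore gives
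$$\sum_{1\le|B|\le m}\|\partial_BA\,w\|_1^2\le C\sum_{|B|\le m}\|\partial_B\{M\operatorname{diag}(w)M\}\|_F^2\le C\|w\|^2.\tag{A2}$$

*Step 3: $\Lambda$ is stable.* We show by induction on $m$ that $\sum_{|B|\le m}(\partial_B\lambda_j)^2\le C$ for each $j\in S$. For $m=0$ this is regularity. Let $w$, supported on $S$, solve $Aw=\mathbf 1_j$, so that $\|w\|\le L$. Apply the second form of (A1) to (1). For $B\ne\emptyset$,
$$\partial_B\lambda_j=w^\top\partial_B\mathbf 1_S-\sum_{\emptyset\ne B_1\subseteq B}\big\langle\partial_{B_1}A\,w,\ \partial_{B\setminus B_1}\lambda(S\setminus B_1)\big\rangle.$$
The squares of the first term sum to $\|w\|^2$. For fixed $B_1$, Minkowski's inequality and the induction hypothesis at $S\setminus B_1$ give
$$\sum_{|B_2|\le m-|B_1|}\big\langle\partial_{B_1}A\,w,\ \partial_{B_2}\lambda(S\setminus B_1)\big\rangle^2\le C\|\partial_{B_1}A\,w\|_1^2.$$
Summing over $B_1$ and using (A2) completes the induction. Hence $\Lambda$ is stable, and so is $Q=M\Lambda M$. ∎

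Put $\varepsilon=My$ and $r=Qy$. Let $J$ be the matrix whose $k$th column is $-\partial_kQ\,y$ for $k\in S$ and zero otherwise.

**Lemma A2.** *If $S$ and every $S\setminus k$ are regular, then $\|J\|\le C(\|\varepsilon\|_\infty+\|r\|_\infty)$.*

*Proof.* Put $v_k=M\mathbf 1_k/\sqrt{M_{kk}}$, a unit vector. Write
$$M_k=M(S\setminus k)=M-v_kv_k^\top,\qquad \Lambda_k=\Lambda(S\setminus k),\qquad \delta_k=\partial_k\lambda.$$
Let $[w_k]$ denote the matrix with columns $w_k$, $k\in S$. Then $\|[v_k]\|\le C$, and
$$\|[v_k\circ w_k]\|\le C\max_k\|w_k\|,\qquad \|[M_kw_k]\|\le C\|[w_k]\|.\tag{A3}$$
The first bound follows from Cauchy–Schwarz in each row, since the rows of $[v_k]$ have bounded norm. The second follows from $M_kw_k=Mw_k-v_k(v_k^\top w_k)$.

Subtracting equation (1) at $S$ from equation (1) at $S\setminus k$ gives
$$A\delta_k=-\mathbf 1_k+v_k\circ\{2M\Lambda_kv_k-(v_k^\top\Lambda_kv_k)v_k\}.$$
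The vector in braces has norm at most $3L$, so $\|[\delta_k]\|\le C$. Since $\Lambda_kv_k=\Lambda v_k+v_k\circ\delta_k$, also $\|[\Lambda_kv_k]\|\le C$. Finally,
$$\partial_kQ\,y=-\frac{\varepsilon_k}{\sqrt{M_{kk}}}M_k\Lambda_kv_k+M_k(\delta_k\circ\varepsilon)-\frac{r_k}{\sqrt{M_{kk}}}v_k.$$
By (A3), the three resulting matrices have norms at most $C\|\varepsilon\|_\infty$, $C\|\varepsilon\|_\infty$ and $C\|r\|_\infty$. ∎

## A2 Design-based results

### A2.1 Preliminaries

Put $s_j^2=e_j(1-e_j)$, $\chi_j=(Z_j-e_j)/s_j$ and $\chi_B=\prod_{j\in B}\chi_j$. Every function of the assignments has an orthonormal expansion $f=\sum_B\hat f(B)\chi_B$. Define
$$\|f\|_{(m)}^2=\sum_B(1+|B|)^m\hat f(B)^2,$$
summed over coordinates if $f$ is a vector. Let $D_jf$ be the value of $f$ at $Z_j=1$ minus its value at $Z_j=0$, and let $D_B=\prod_{j\in B}D_j$. Orthonormality gives
$$\sum_js_j^2\,\mathbb E[D_jf\,D_jg]=\sum_B|B|\hat f(B)\hat g(B),\qquad \|f\|_{(m)}^2\asymp\sum_{|B|\le m}\mathbb E(D_Bf)^2.\tag{A4}$$

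Suppose each $X_j$ is free of $Z_j$ and the constants $b_j$ are bounded. Then $\sum_jb_j\chi_jX_j$ has mean zero and coefficients $\sum_{j\in B}b_j\hat X_j(B\setminus j)$. By Cauchy–Schwarz,
$$\Big\|\sum_jb_j\chi_jX_j\Big\|_{(m)}\le C\|X\|_{(m+1)}.\tag{A5}$$

We also use two standard inequalities for these product measures (O'Donnell, 2014, Chapter 10). Hypercontractivity gives $\mathbb Ef^4\le C^m(\mathbb Ef^2)^2$ when $f$ has degree at most $m$. The logarithmic Sobolev inequality gives $\mathbb E[f^2\log(f^2/\mathbb Ef^2)]\le C\|f\|_{(1)}^2$.

Consider the treated arm and drop the index $t$. The control arm is handled by replacing $Z$ with $1-Z$. Put $u_j=y_j-\hat m_j$, which is free of $Z_j$, and note that $r_j=Z_ju_j$. Identity (4) becomes
$$T-\sum_jy_j=F-G,\qquad F=\sum_j(Z_ja_j-1)u_j=\sum_ja_js_j\chi_ju_j,\qquad G=a^\top Q(S)y.\tag{A6}$$

### A2.2 Proof of Theorem 2

We have $\mathbb EF=0$. Also $|G|\le Ld(a)d(y)$ when $S$ is regular, and $|G|\le\|a\|\|y\|$ otherwise. This proves the bias bound.

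Each $\Delta_{tk}$ is free of $Z_k$, and $D_k(n\hat\tau)=c_1\Delta_{1k}-c_0\Delta_{0k}$. Use the inequality of Efron and Stein (1981), which follows from (A4), together with $e(1-e)(x+x')^2\le ex^2+(1-e)x'^2$. This gives
$$\operatorname{Var}(n\hat\tau)\le\sum_k\mathbb E\big[e_kc_1^2\Delta_{1k}^2+(1-e_k)c_0^2\Delta_{0k}^2\big]=n^2\,\mathbb E\hat V.$$

Now let $q\le n^{-6}$. Let $\mathcal G$ be the event that every set differing from $S$ in at most three units is regular. Changing three assignments changes the probability of a configuration by a factor of at most $\eta^{-3}$. Hence $\Pr(\mathcal G^c)\le Cn^3q\le Cn^{-3}$.

For $j\notin B$, the variable $D_Bu_j$ is free of the assignments in $B\cup j$, and it equals $\pm(\partial_BQ\,y)_j$ when $B\cup j\subseteq S$. Therefore
$$\|u\|_{(3)}^2\le C\,\mathbb E\sum_{B\subseteq S,\,|B|\le3}\|\partial_BQ\,y\|^2.$$
The sum is at most $C\|y\|^2$ on $\mathcal G$ by Lemma A1, and at most $Cn^3\|y\|^2$ always. With (A5), we obtain
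$$\|u\|_{(3)}+\|r\|_{(1)}+\|F\|_{(2)}\le C\|y\|.\tag{A7}$$

On $\mathcal G$, we may replace $a$ and $y$ by their components orthogonal to $\mathcal V$ in $G$ and in each $\partial_kG$. Lemma A1 then gives $G^2+\sum_{k\in S}(\partial_kG)^2\le Cd(a)^2d(y)^2$. The same quantity is always at most $Cn^2\|y\|^2$. Hence
$$\|G\|_{(1)}\le C\{d(a)d(y)+n^{-1/2}\|y\|\}.\tag{A8}$$
Since $\sum_k\mathbb E\Delta_k^2\le C\|F-G\|_{(1)}^2$, the bound on $\mathbb E\hat V$ follows. ∎

### A2.3 A law of large numbers

A *flattening* of an array is a matrix obtained by dividing its indices into two nonempty groups, one for rows and one for columns. Call a sequence of random vectors $X\in\mathbb R^n$, with $X_j$ free of $Z_j$, **diffuse** if:

* $\|X\|_{(1)}^2=O(n)$ and $\max_j|\mathbb EX_j|=o(\sqrt n)$;
* for each fixed $m\ge1$, every flattening of the array $\hat X_j(\{k_1,\dots,k_m\})$ has operator norm $o(\sqrt n)$.

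The array is set to zero unless $j,k_1,\dots,k_m$ are distinct. Fixed linear combinations of diffuse vectors are diffuse.

**Lemma A3.** *Let $X,X'$ be diffuse, and let $b_j$ be uniformly bounded functions of $Z_j$. Then*
$$\mathbb E\Big|\sum_j\big(b_jX_jX_j'-\mathbb E[b_jX_jX_j']\big)\Big|=o(n),\qquad \sum_j\mathbb E\big[X_j^2\min(1,|X_j|/\sqrt n)\big]=o(n).$$

*Proof.* Truncating the expansions at degree $m$ changes $X$ and $X'$ by $O(\sqrt{n/m})$ in $L^2$. This changes the first expression by $O(n/\sqrt m)$. The function $\ell(x)=x^2\min(1,|x|/\sqrt n)$ satisfies $\ell(x+x')\le8\ell(x)+4x'^2$. We may therefore assume bounded degree for both claims.

The flattening with $j$ alone as the row index shows that $\max_j\mathbb EX_j^2=o(n)$. Hypercontractivity then gives $\sum_j\mathbb EX_j^4=o(n^2)$, which implies the second claim by Cauchy–Schwarz.

Write $b_j=b_j^0+b_j^1\chi_j$. By (A5), the part involving $b_j^1$ has second moment at most $C_m\sum_j\mathbb EX_j^2X_j'^2=o(n^2)$.

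For the other part, use $\chi_k^2=1+\gamma_k\chi_k$, where the $\gamma_k$ are bounded. The coefficient of $\chi_B$ in $\sum_jb_j^0X_jX_j'$ is
$$\sum_{B_1\cup B_2=B}\ \Big(\prod_{k\in B_1\cap B_2}\gamma_k\Big)\sum_j\ \sum_{N\cap B=\emptyset}b_j^0\,\hat X_j(B_1\cup N)\,\hat X_j'(B_2\cup N).$$
Fix the sizes of $B_1$, $B_2$ and $N$. The inner double sum is the $(B_1,B_2)$ entry of a product $P\Theta P'^\top$. Here $\Theta$ is bounded and diagonal, and $P,P'$ are coefficient matrices of $X,X'$ with columns indexed by $(j,N)$.

Both $P$ and $P'$ have Frobenius norm $O(\sqrt n)$. If $B\ne\emptyset$, at least one is a submatrix of a flattening and has operator norm $o(\sqrt n)$. The product then has Frobenius norm $o(n)$. Each $B$ arises from boundedly many pairs $(B_1,B_2)$, so the variance is $o(n^2)$. ∎

**Lemma A4.** *Suppose $q\le n^{-6}$, $\|y\|^2=O(n)$, and condition 2 of Theorem 3 holds. Let $\tilde F=\sum_{B\ne\emptyset}\hat F(B)\chi_B/|B|$. Then $u$, $(D_jF)_j$ and $(D_j\tilde F)_j$ are diffuse.*

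*Proof.* The norm conditions follow from (A7). Since $\|\varepsilon\|_\infty+\|r\|_\infty\le C\|y\|$, bounded convergence shows that this quantity is $o(\sqrt n)$ in $L^2$. Hence $\max_j|\mathbb Eu_j|=\max_ja_j|\mathbb Er_j|=o(\sqrt n)$. Using Lemma A2 on $\mathcal G$ and the bound $\|J\|\le C\sqrt n\|y\|$ elsewhere, we also get $\mathbb E\|J\|^2=o(n)$.

Consider a flattening of the degree-$m$ array of $u$. After transposing and reordering, its rows are $(j,I)$ and its columns are $(k,I')$, where $I,I'$ are possibly empty tuples. Take unit vectors $f(j,I)$ and $g(k,I')$. Color the units independently and uniformly with four colors, and define
$$\Phi_j=\frac{\mathbb 1\{j\text{ has color }1\}}{e_j}\sum_{I\text{ of color }3}f(j,I)\chi_I,\qquad \Psi_k=\frac{s_k\mathbb 1\{k\text{ has color }2\}}{e_k}\sum_{I'\text{ of color }4}g(k,I')\chi_{I'}.$$
The sums run over tuples of distinct units. Given the coloring, $\Phi$ and $\Psi$ are independent and bounded in $L^2$. Therefore
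$$|\mathbb E\,\Phi^\top J\Psi|\le\big(\mathbb E\|J\|^2\ \mathbb E\|\Phi\|^2\ \mathbb E\|\Psi\|^2\big)^{1/2}=o(\sqrt n),$$
uniformly in $f$, $g$ and the coloring.

For $j\ne k$ we have $J_{jk}=Z_jZ_kD_ku_j$. Thus $\mathbb E\,\Phi^\top J\Psi$ is the sum of $f(j,I)\,g(k,I')\,\hat u_j(I\cup I'\cup k)$ over correctly colored tuples. Averaging over colorings gives $4^{-(m+1)}$ times the bilinear form of the flattening. Hence $u$ is diffuse.

For $j\notin B$, the coefficient of $\chi_B$ in $D_jF$ is
$$s_j^{-1}\sum_{l\in B\cup j}a_ls_l\,\hat u_l\big((B\cup j)\setminus l\big).$$
At degree $m$, this is a sum of $m+1$ copies of the array of $u$, with indices permuted and bounded diagonal rescalings. For $D_j\tilde F$ the same array is divided by $m+1$. Both vectors are therefore diffuse. ∎

### A2.4 Proof of Theorem 3

By (A8), $\|G_t\|_{(1)}=o(\sqrt n)$. We may therefore replace $T_t-\sum_jy_{tj}$ by $F_t$ in the estimator, its variance, and $\hat V$. Lemmas A3 and A4, with $b_j=Z_j$ or $1-Z_j$, give $\mathbb E|\hat V-\mathbb E\hat V|=o(1/n)$. Since $\mathbb E\hat V\ge\operatorname{Var}\hat\tau\ge c/n$, it follows that $\hat V/\mathbb E\hat V\to_P1$.

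Now write $F=\sum_tc_tF_t$, $\sigma^2=\operatorname{Var}F$, and $f(x)=\exp(\mathrm i\omega x/\sqrt n)$. By (A4),
$$\mathbb E[Ff(F)]=\sum_js_j^2\,\mathbb E[D_j\tilde F\;D_jf(F)].$$
For bounded $\omega$, Taylor's formula gives
$$|D_jf(F)-f'(F)D_jF|\le C\frac{|D_jF|}{\sqrt n}\min\Big(1,\frac{|D_jF|}{\sqrt n}\Big).$$
By Cauchy–Schwarz and the second part of Lemma A3, these remainders contribute $o(\sqrt n)$ in total. By the first part, $\sum_js_j^2D_j\tilde F\,D_jF$ is within $o(n)$ in $L^1$ of its mean, which is $\sigma^2$.

Hence $\varphi(\omega)=\mathbb Ef(F)$ satisfies $\varphi'(\omega)=-\omega(\sigma^2/n)\varphi(\omega)+o(1)$, locally uniformly. Since $\sigma^2=O(n)$, solving this equation gives
$$\mathbb E\exp(\mathrm i\omega F/\sqrt n)-\exp\{-\omega^2\sigma^2/(2n)\}\to0.\tag{A9}$$
This step does not use condition 3. With condition 3 it gives asymptotic normality. Coverage and length follow from Theorem 2. ∎

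## A3 Model-based results

*Proof of Theorem 4.* Part 2 of Theorem 1 applies to $S_t$ and to each $S_t\setminus k$. Put $\nu_k=c_t\nu_{tk}$ for $k\in S_t$. Then
$$n(\hat\tau-\tau_{MB})=\sum_kW_k\nu_k,\qquad n^2\hat V=\|K\nu\|^2.$$
The finite-sample claims follow because $K_{kk}=W_k$.

The weights in an arm sum to $n$, so $\|K\|_F^2\ge\sum_kW_k^2\ge n$. The extra assumption therefore gives $\max_kW_k^2=o(\sum_kW_k^2)$. Lyapunov's theorem gives normality, and Chebyshev's inequality gives $\sum_kW_k^2\nu_k^2/\operatorname{Var}(n\hat\tau)\to_P1$. Moreover,
$$\|K\nu\|^2\ge\sum_kW_k^2\nu_k^2+2\sum_{k\ne l}W_kK_{kl}\nu_k\nu_l.$$
The last sum has mean zero and variance at most $C\max_kW_k^2\,\|K\|_F^2=o(n^2)$. Since $\operatorname{Var}(n\hat\tau)\ge cn$, we get $\hat V\ge(1-o_P(1))\operatorname{Var}\hat\tau$. ∎

## A4 Verifying the conditions

### A4.1 Proof of Proposition 1

Row $k$ of $A$ has diagonal entry $M_{kk}^2$ and sums to $M_{kk}$. Suppose every leverage $1-M_{kk}$ within $S$ is at most $h\le1/3$. Then $A$ is diagonally dominant on $S$, with margin at least $(1-h)(1-2h)\ge2/9$. Its inverse has norm at most $9/2$ on both $\ell_2$ and $\ell_\infty$. Hence $S$ is regular. Since $A(\lambda-\mathbf 1_S)$ is the vector of leverages, also
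$$\|\lambda-\mathbf 1_S\|_\infty\le9h/2.\tag{A10}$$

**Case (F).** Normalize the features so that $\sum_i\phi_i\phi_i^\top=I$ on their span, and put $h_0=\max_i\|\phi_i\|^2$. The matrix Chernoff inequality (Tropp, 2012) gives
$$\Pr\Big\{\lambda_{\min}\Big(\sum_{i\in S_t}\phi_i\phi_i^\top\Big)\le\eta/2\Big\}\le n\,e^{-\eta/(8h_0)}\le n^{-6}.$$
Off this event, all within-arm leverages are at most $2h_0/\eta\le1/3$.

**Reduction for the random cases.** For each arm, the probability of irregularity is multilinear in $(e_i)$. It therefore has a measurable maximizer among the vertices of $[\eta,1-\eta]^n$. By Markov's inequality, it suffices to bound the joint probability of irregularity by $e^{-cn}$ when the $e_i$ are arbitrary measurable functions of all the features.

Generate $Z_i=\mathbb 1\{U_i\le e_i\}$ from independent uniform variables. Cover $[0,e_i]$ by $\lceil1/\eta\rceil$ subintervals of length $\eta$. This writes $S_1$ as a union of $\lceil1/\eta\rceil$ sets $S^{(g)}$, each of which is a Bernoulli$(\eta)$ sample independent of the features. The same holds for $S_0$. For any fixed $\eta'<\eta$, all these sets have size at least $\eta'n$, except with probability $e^{-cn}$.

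**Case (B).** Oliveira (2016) shows that for $m$ such observations, with probability at least $1-\delta$,
$$\lambda_{\min}\Big(\frac1m\sum_{i\le m}\phi_i\phi_i^\top\Big)\ge1-C_0\sqrt{\kappa\{p+\log(2/\delta)\}/m},$$
where $C_0$ is universal. Apply this to $S^{(1)}$. For small $c_*$, we get $\sum_{i\in S_t}\phi_i\phi_i^\top\succeq(\eta n/4)I$, except with probability $e^{-cn}$. The within-arm leverages are then at most $4\kappa p/(\eta n)\le1/3$.

**Case (G).** Take the Gaussian features to be standard, and choose $\eta'>\limsup p/n$. First fix a set $S$ of size $m\ge\eta'n$ and work in $\mathbb R^S$. Let $M'$ be the residual projection for the Gaussian features alone. It is a uniformly random projection of rank $\rho=m-p+1\ge cn$. Concentration on $SO(m)$ (Meckes, 2019, Chapter 5) gives
$$\Pr\{|f(M')-\mathbb Ef(M')|>x\}\le2e^{-cmx^2}\tag{A11}$$
for every $f$ that is 1-Lipschitz in the Frobenius norm.

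*Step 1: the eigenvalue bound without the constant.* Put
$$\zeta(M')=\lambda_{\min}(M'\circ M')^{1/2}=\min_{\|w\|=1}\|M'\operatorname{diag}(w)M'\|_F.$$
This function is 2-Lipschitz on projections. Represent $M'$ as the projection onto the columns of an $m\times\rho$ standard Gaussian matrix $\Xi$. Let $\Xi_1,\Xi_2$ be disjoint blocks of $k=\lfloor\rho/2\rfloor$ columns. Then
$$\|M'\operatorname{diag}(w)M'\|_F^2\ge\frac{w^\top Rw}{\|\Xi\|^4},\qquad R=(\Xi_1\Xi_1^\top)\circ(\Xi_2\Xi_2^\top).$$
The diagonal entries of $R$ are uniformly $k^2(1+o_P(1))$. Let $R_0$ be its off-diagonal part. In $\mathbb E\operatorname{tr}R_0^4$, each cycle with four distinct indices contributes $k^2$. The remaining $O(m^3)$ cycles contribute $O(k^4)$ each. Hence $\|R_0\|=O_P(n^{7/4})=o_P(k^2)$.

Since $\|\Xi\|^2\le5m$ with probability tending to one, $\mathbb E\zeta(M')\ge c$. By (A11), $\zeta(M')\ge c/2$ except with probability $e^{-c'n}$.

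*Step 2: adding the constant.* We have $M=M'-vv^\top$, where $v=M'\mathbf 1/\|M'\mathbf 1\|$. Therefore $\zeta(M)\ge\zeta(M')-2\|v\|_\infty$. The 1-Lipschitz functions $\mathbf 1^\top M'\mathbf 1/m$ and $(M'\mathbf 1)_i/\sqrt m$ have means $\rho/m\ge c$ and $\rho/m^{3/2}\to0$. By (A11), $\|v\|_\infty$ is below any fixed positive constant, except with exponentially small probability. Hence $\lambda_{\min}(A(S))\ge c$ on $\mathbb R^S$, except with probability $e^{-c'n}$.

*Step 3: passing to $S_t$.* Step 2 applies to each $S^{(g)}$. The ranges of the projections are nested, so $M(S_t)\succeq M(S^{(g)})$. By the Schur product theorem, $A(S_t)\succeq A(S^{(g)})$. Averaging over $g$ gives $A(S_t)\succeq c\operatorname{diag}(\mathbf 1_{S_t})$.

*Step 4: bounding $\lambda$.* Each $M'_{ii}$ has a Beta$(\rho/2,(m-\rho)/2)$ law, with variance at most $1/(2m)$. So the 1-Lipschitz function $\|(M'_{ii}-\rho/m)_i\|$ has mean at most one. By (A11), it is at most a constant $C$, except with probability $4^{-n}$. A union bound makes this true for all $S$ with $|S|\ge\eta'n$.

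Since $\|v\circ v\|\le1$, we obtain
$$A\mathbf 1=(M_{ii})_i=(\rho/m)\mathbf 1+b,\qquad\|b\|\le C+1.$$
For $S=S_t$, Step 3 shows that $\lambda=(m/\rho)(\mathbf 1-A^{-1}b)$ has bounded entries. ∎

### A4.2 Proof of Proposition 2

In both cases we may take $\mathbb E\phi\phi^\top=I$ and $\mathbb E(v^\top\phi)^4\le C\|v\|^4$. Write $\Sigma_S=\sum_{i\in S}\phi_i\phi_i^\top$. With probability tending to one, $\mathcal G$ holds, $\|y\|^2\le Cn$, and $\Sigma_S\succeq cnI$.

The last bound was proved above for (B). For (G), apply to $S^{(1)}$ the bound $\sqrt m-\sqrt p-o_P(\sqrt n)$ on the least singular value of an $m\times p$ Gaussian matrix (Davidson and Szarek, 2001). Rotation invariance lets us replace one Gaussian column by the constant column. On this event we also have $\Sigma_{S\setminus k}\succeq M_{kk}\Sigma_S\succeq cnI$.

*Residuals.* Use the notation of Lemma A2. The vector $v_k$ has entry $\sqrt{M_{kk}}$ at $k$, and entries $-\sqrt{M_{kk}}\,\phi_i^\top\Sigma_{S\setminus k}^{-1}\phi_k$ at $i\in S\setminus k$. Let $\beta_k$ and $\beta_k'$ be the least squares coefficients of $y$ and of $\Lambda_kM_ky$ within $S\setminus k$. Then
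$$\varepsilon_k=M_{kk}(y_k-\phi_k^\top\beta_k),$$
$$r_k=(v_k^\top\Lambda v_k)\varepsilon_k-M_{kk}\phi_k^\top\beta_k'-\sqrt{M_{kk}}\;v_k^\top(\delta_k\circ M_ky).$$
The first and last terms of $r_k$ are at most $C\|\varepsilon\|_\infty$ in size, because $\|\delta_k\|\le C$ and $\|M_ky\|_\infty\le C\|\varepsilon\|_\infty$.

The vectors $\beta_k,\beta_k'$ depend only on units other than $k$, and they have norm at most $C$ on the event above. Independence gives
$$\Pr(|\phi_k^\top\beta_k|>x,\ \|\beta_k\|\le C)\le C'x^{-4},$$
and likewise for $\beta_k'$. Also $\Pr(|y_k|>x)\le Cx^{-4}$. A union bound proves part 1.

*Weights.* Condition on the features, and let $F^{(l)}$ be the variable $F$ in (A6) for $y=\mathbf 1_l$. Then
$$W_l=1+F^{(l)}-(Qa)_l,\qquad K_{kl}=Z_kD_kW_l.$$
By (A7), $\|F^{(l)}\|_{(1)}\le C$ and $\|Qa\|_{(1)}^2\le Cn$. Hence $\mathbb E\|K\|_F^2\le Cn$.

Part 1, applied with $a$ as the outcome, gives $\|Qa\|_\infty=O_P(n^{1/4})$. The logarithmic Sobolev inequality bounds $\mathbb E[(F^{(l)})^2\log\{1+(F^{(l)})^2\}]$ by a constant. So for each $\delta>0$,
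$$\Pr\big(\max_l|F^{(l)}|>\delta\sqrt n\big)\le\frac{C}{\delta^2\log(1+\delta^2n)}\to0.\qquad∎$$

## A5 Superpopulation inference and efficiency

We apply the fixed-sample results conditionally. Their conditions hold in probability by Propositions 1 and 2, and hence almost surely along a further subsequence of any subsequence.

### A5.1 Proof of Theorem 5

Under the propensity model, condition on features and potential outcomes, and put $b_i=\tau_i-\tau_{SP}$. Under the outcome model, condition on features and assignments, and put $b_i=\sum_tc_t\mu_{ti}-\tau_{SP}$. Let $\varsigma_n^2$ be $n$ times the conditional variance of $\hat\tau$, and let $\omega_n^2=\mathbb Eb_i^2$. Both are $O_P(1)$.

The sum $n^{-1/2}\sum_ib_i$ is fixed by the conditioning and obeys the ordinary central limit theorem. The remaining error is conditionally asymptotically normal, by (A9) or Theorem 4. Thus, along subsequences,
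$$\big(\sqrt n(\hat\tau-\tau_{SP}),\ \varsigma_n,\ \omega_n\big)\Rightarrow(\varsigma\xi_1+\omega\xi_2,\ \varsigma,\ \omega),\tag{A12}$$
where $\xi_1,\xi_2$ are standard normal and $\xi_1$ is independent of $(\varsigma,\xi_2)$. We claim that
$$n\hat V_{SP}\ge\varsigma_n^2+\omega_n^2-o_P(1).\tag{A13}$$

*Propensity model.* By (A8), we may compute the $\Delta_{tk}$ from $F_t$. Then $\mathbb E\Delta_{tk}=a_{tk}\mathbb Eu_{tk}$, so $\psi_k$ has conditional mean $\tau_k$. Also $D_k\psi_k=D_kF$, so its conditional variance is at least $s_k^2\mathbb E(D_kF)^2$. Therefore
$$\mathbb E\sum_k(\psi_k-\tau_{SP})^2\ge\sum_kb_k^2+\operatorname{Var}F.$$
The conditionally fixed vector $b$ is diffuse, because $\max_k|b_k|=O_P(n^{1/4})$. By Lemmas A3 and A4, the sum on the left is within $o_P(n)$ of its conditional mean. Replacing $\tau_{SP}$ by $\hat\tau$ changes it by $o_P(n)$. This proves (A13).

*Outcome model.* Section A3 gives $n\hat V\ge\varsigma_n^2-o_P(1)$. Put $x=\sum_k(b_k-\bar b)\phi_k$. The fourth-moment bounds give $\|x\|=O_P(n)$. With $\beta_t$ the true coefficients,
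$$\sum_k(g_k-\bar g)^2\ge\sum_k(b_k-\bar b)^2+2\sum_tc_t\,x^\top(\hat\beta_t-\beta_t).$$
The last term has conditional mean zero and conditional variance at most $C\sum_tx^\top\Sigma_{S_t}^{-1}x=O_P(n)$. This proves (A13).

*Coverage.* By Cauchy–Schwarz,
$$(\varsigma\xi_1+\omega\xi_2)^2\le(\varsigma^2+\omega^2)(\xi_1^2+\xi_2^2),$$
and $\Pr\{\xi_1^2+\xi_2^2>2\log(1/\alpha)\}=\alpha$. Together with (A12), (A13) and $n\hat V_{SP}\ge c$, this gives the stated coverage. If $\varsigma$ is constant, the limit in (A12) is normal with variance $\varsigma^2+\omega^2$, so $z_{1-\alpha/2}$ suffices.

*Length.* We have $n\hat V=O_P(1)$ by Theorem 2 or Theorem 4, and $\sum_k\hat m_{tk}^2=O_P(n)$ by (A7). The squared least squares predictions sum to at most $\|y_t\|^2$ within $S_t$. They sum to $O_P(n)$ outside $S_t$, by the independence argument of Section A4.2. Hence $n\hat V_{SP}=O_P(1)$. ∎

### A5.2 Proof of Proposition 3

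Consider one arm, and let $h$ be its largest leverage. Put $u_j^\circ=(M(S\cup j)y)_j$. By (A10) and bounded convergence,
$$\mathbb E\|u-u^\circ\|^2\le\eta^{-1}\mathbb E\|r-\varepsilon\|^2=o(n).$$
For regular $S$,
$$\sum_{j\ne k\in S}(\partial_k\varepsilon_j)^2=\sum_{j\ne k\in S}\frac{M_{jk}^2\varepsilon_k^2}{M_{kk}^2}\le Ch\|y\|^2.$$
The left side is always at most $n\|y\|^2$. By (A4), $\sum_j\operatorname{Var}u_j^\circ=o(n)$. Hence $\|u-\mathbb Eu\|_{(0)}=o(\sqrt n)$.

Hölder's inequality and (A7) strengthen this to $\|u-\mathbb Eu\|_{(2)}=o(\sqrt n)$. By (A5),
$$\Big\|F-\sum_j(Z_ja_j-1)\mathbb Eu_j\Big\|_{(1)}=o(\sqrt n).\tag{A14}$$
With (A8), this gives $\mathbb E\sum_{k\in S}(\Delta_k-a_k\varepsilon_k)^2=o(n)$, which proves the first claim.

For the second claim, $h\le C\max_i\|\phi_i\|^2/n\to_P0$. Under the outcome model, $\varepsilon$ differs on $S$ from the error vector $\nu$ by a projection of rank at most $p$. So $\mathbb E\sum_{j\in S}(\varepsilon_j-\nu_j)^2\le Cp=o(n)$. Taking expectations over assignments only,
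$$\|\mathbb Eu-\nu\|^2\le\eta^{-1}\mathbb E\sum_{j\in S}(r_j-\nu_j)^2=o_P(n).$$
Substituting in (A14) for both arms gives
$$\hat\tau-\tau_{SP}=\frac1n\sum_i\Big\{\mu_{1i}-\mu_{0i}-\tau_{SP}+\frac{Z_i\nu_{1i}}{e_i}-\frac{(1-Z_i)\nu_{0i}}{1-e_i}\Big\}+o_P(n^{-1/2}).$$
The summand is the efficient influence function of Hahn (1998). ∎
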